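\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\def\a{\alpha}
\def\b{\beta}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\CL#1{\mathcal{C}_L(#1)}
\def\dvorak{Dvo\v{r}\'{a}k}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\diam}{diam}

\title{$7$-list Recoloring of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a planar graph and let $L$ give each vertex a list of $7$ colors. We prove that any $L$-coloring of $G$ can be
transformed into any other, one vertex at a time, so that no vertex is recolored more than $C$ times, where $C$ is an absolute
constant. The number $7$ is best possible. A linear bound on the length was previously known only with $10$ colors, even without
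lists, and our result answers a question of {\dvorak} and Feghali. Our main tool is a system of prices that selects the order in
which deleted vertices are restored. This tool also gives a short proof that lists of size $k$ guarantee recoloring sequences of
linear length whenever $\mad(G)\le k-1-\eps$, which confirms a conjecture of Cambie, Cames van Batenburg, and Cranston.
\end{abstract}

\section{Introduction}

A \emph{$k$-assignment} $L$ gives each vertex of a graph $G$ a list of $k$ colors. A \emph{move} turns one proper $L$-coloring
into another by changing the color of one vertex. A \emph{recoloring sequence} is a sequence of moves, and it is
\emph{$C$-good} if no vertex moves more than $C$ times. The graph $\CL{G}$ has the $L$-colorings as its nodes and the moves as
its edges.

Cereceda~\cite{cereceda} conjectured that for a $d$-degenerate graph $G$ and $d+2$ colors this graph has diameter $O(|G|^2)$.
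Bartier et al.~\cite{BBFHMP} conjectured that one more color makes the diameter linear. For planar graphs, which are
$5$-degenerate, these conjectures predict a quadratic bound with $7$ colors and a linear bound with $8$. We prove a linear bound
with $7$.

Linear bounds are usually proved by deleting vertices and then restoring them. Fix $H\subseteq V(G)$. We say that a recoloring
sequence $\sigma'$ for $G-H$ \emph{extends to $H$} (with some property) if, for all $L$-colorings $\a$ and $\b$ of $G$ that restrict to
the first and last colorings of $\sigma'$, we can insert moves of $H$ into $\sigma'$ to get a sequence from $\a$ to $\b$ (with that
property). Among the moves on $N(v)$, two consecutive ones form a \emph{hand-over} for $v$ if the second takes the color that
the first gave up. The case $h=0$ of the next lemma comes from~\cite{BP,BBFHMP,sparse}. Savings like those from hand-overs
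are used in~\cite{BBH,WL}.

\begin{lem}[Extension Lemma]\label{ext}
Let $a:=|L(v)|-d(v)-1\ge1$. If a recoloring sequence for $G-v$ has $s$ moves on $N(v)$, including $h$ disjoint hand-overs for $v$,
then it extends to $v$ so that $v$ moves at most $\lceil (s-h)/a\rceil+1$ times.
\end{lem}

\begin{proof}
Treat each of the $h$ hand-overs as a single step, and each other move on $N(v)$ as a step. Let $c_i$ be the color taken in the
first move of step $i$. No other color is new to $N(v)$ in that step. If $v$ has color $c_i$ just before step $i$, then step $i$
\emph{forces} $v$, and we move $v$ immediately before it. We use the \emph{greedy rule}: among the colors of $L(v)$ absent from $N(v)$,
take one whose first occurrence in $c_i,c_{i+1},\ldots$ is latest (possibly never). At least $a+1$ colors are absent, so
$v$ is not forced again before step $i+a$. A \emph{final move}, at the very end, gives $v$ its target color.
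\end{proof}

Bousquet and Perarnau~\cite{BP} proved a linear bound for $d$-degenerate graphs with $2d+2$ colors, so $12$ colors suffice for
planar graphs. {\dvorak} and Feghali~\cite{DF1,DF2} lowered this to $10$ and asked for the least number of colors that
suffices~\cite{DF1}. They noted that it is at least $7$, since the $6$-coloring of the icosahedron in which antipodal vertices agree
admits no move. Cranston~\cite{ten} proved the bound $10$ for lists, with each vertex moving a bounded number of times.
With $8$ or $9$ colors, the best bounds we know exceed linear by powers of $\log|G|$~\cite{feghali,ZL}. With $7$ colors, the best we know is
$O(|G|^6)$~\cite{BH}. Our main result closes the gap.

\begin{mainthm}
There is a constant $C$ such that, for every planar graph $G$ and every $7$-assignment $L$, any two $L$-colorings of $G$ are joined
by a $C$-good recoloring sequence. In particular, $\diam\CL{G}\le C|G|$.
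\end{mainthm}

Longer lists are covered too, since we can shrink each list while keeping the initial and target colors. We do not compute $C$, and
our proof makes it very large. The first step of the proof gives explicit bounds on total length for all sparse graphs.
As usual, $\mad(G)$ is the largest average degree of a subgraph of $G$.

\begin{thm}\label{mad}
If $\mad(G)<k-1$ and $L$ is a $k$-assignment for $G$, then
\[
\diam\CL{G}\le\Big(1+\frac{k-2}{k-1-\mad(G)}\Big)|G|.
\]
\end{thm}

When $\mad(G)=d\ge1$ and $k\ge d+2$, the bound is at most $(d+1)|G|$. This proves the conjecture of Cambie, Cames van Batenburg, and
Cranston~\cite{CCC} that the diameter is $O_d(|G|)$ in this range. Cranston, Wang, and Yu~\cite{CWY} recently proved that conjecture for
$d\in(2,3)\cup(3,3.75)$. Theorem~\ref{mad} also removes the logarithmic factors from the bounds of Feghali~\cite{feghali} and of Zheng
and Lu~\cite{ZL}. For planar graphs it gives $7|G|$ with $8$-lists and $11|G|/3$ with $10$-lists. Planar graphs of girth at least
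$g$ have $\mad(G)<2g/(g-2)$, so we also get the improvements in Table~\ref{tab}.

\begin{table}[!h]
\centering
\begin{tabular}{c|cccccc}
girth $\ge$ & 3 & 4 & 5 & 6 & 7 & 10\\ \hline
earlier work~\cite{ten,sparse,BBFHMP,PWL} & 10 & 7 & 6 & 5 & 5 & 4\\
this paper & 7 & 6 & 5 & 5 & 4 & 4
\end{tabular}
\caption{List sizes that guarantee $\diam\CL{G}=O(|G|)$ for planar $G$.\label{tab}}
\end{table}

In Section~\ref{price-sec} we introduce prices and prove Theorem~\ref{mad}. In Section~\ref{red-sec} we use them to show that a
density condition makes a configuration reducible. This plays the role of the explicit configurations in~\cite{ten,CWY}.
With $7$ colors, triangulations sit exactly at the threshold of that condition, so we must find extra savings. We do this in
Section~\ref{piece-sec} when there is no separating triangle, and in Section~\ref{sep-sec} we assemble the general case.

We write $d_A(v):=|N(v)\cap A|$. The number of edges inside $A$ is $e(A)$, and the number between disjoint sets $A$ and $B$ is
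$e(A,B)$. For a function $r$, let $r(A):=\sum_{v\in A}r(v)$. The indicator function of $A$ is $\one_A$. Constants hidden by $O(\cdot)$ may depend on
parameters fixed in the statement being proved, but never on the graph, the lists, or $C$.

\section{Prices}\label{price-sec}

Fix $H\subseteq V(G)$ and an order of $H$. Let $N^+(v)$ consist of the neighbors of $v$ that are later in the order or outside
$H$, and let $N^-(v)$ consist of its earlier neighbors. We call the order a \emph{peeling order} if
$a(v):=|L(v)|-1-|N^+(v)|\ge1$ for all $v\in H$. We can then restore $H$ in reverse order by the Extension Lemma. In particular, if
$|H|$ and the list sizes are bounded, then any two colorings that differ only on $H$ are joined by $O(1)$ moves of $H$.

Suppose that each move of $v$ costs $\lambda(v)$. A move of $v$ also causes moves of earlier vertices, and the price defined next
accounts for these. We choose the order greedily by price, much as in Dijkstra's algorithm.

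\begin{lem}\label{price}
Let $L$ be a $k$-assignment, $H\subseteq V(G)$, and $O:=V(G)\setminus H$. For $v\in S\subseteq H$, let $a_S(v):=k-1-d_{S\cup O}(v)$.
Suppose that every nonempty $S\subseteq H$ contains a vertex $v$ with $a_S(v)\ge1$. For every $\lambda:H\to\mathbb{R}_{\ge0}$ there are
a peeling order of $H$ and prices $\mu:H\to\mathbb{R}_{\ge0}$ such that, with $S_t:=\{v\in H:\mu(v)>t\}$, every $v\in H$ satisfies
\begin{align}
a(v)\mu(v)&=\lambda(v)+\mu(N^-(v)),\label{p1}\\
\lambda(v)&=\int_0^{\mu(v)}a_{S_t}(v)\,dt.\label{p2}
\end{align}
\end{lem}

\begin{proof}
We pick the vertices one at a time. Let $S$ be the set not yet picked, and let $\lambda_S(v):=\lambda(v)+\mu(N(v)\cap(H\setminus S))$.
Among the vertices of $S$ with $a_S(v)\ge1$, pick one that minimizes $\lambda_S(v)/a_S(v)$, and let $\mu(v)$ be this ratio.
This gives a peeling order satisfying~\eqref{p1}.

When we pick $v$, every $u\in S$ has $\lambda_S(u)\ge a_S(u)\mu(v)$; this is trivial if $a_S(u)\le0$. Removing $v$ from $S$
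adds $\mu(v)$ to both sides if $u$ is adjacent to $v$, and otherwise changes neither side. So prices never decrease along the order.
Hence~\eqref{p1} can be rewritten as
\[
\lambda(v)=(k-1-d_O(v))\mu(v)-\sum_{w\in N(v)\cap H}\min\{\mu(v),\mu(w)\},
\]
which is~\eqref{p2}.
\end{proof}

By~\eqref{p1}, every function $x$ on $V(G)$ satisfies
\begin{equation}\label{p3}
\sum_{v\in H}\lambda(v)x(v)=\sum_{v\in H}\mu(v)\big(a(v)x(v)-x(N^+(v))\big)+\sum_{v\in H}\mu(v)\,x(N(v)\cap O).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{mad}]
Apply Lemma~\ref{price} with $H=V(G)$ and $\lambda\equiv1$. Let $P:=\mu(V(G))$ and
$E:=\int_0^\infty e(S_t)\,dt=\sum_v\mu(N^-(v))$. Summing~\eqref{p2} gives $|G|=(k-1)P-2E$. Since
$2e(S_t)\le\mad(G)|S_t|$, we get $P\le|G|/(k-1-\mad(G))$. Summing~\eqref{p1} gives $\sum_v a(v)\mu(v)=|G|+E$.

Restore the vertices in reverse order, and let $x(v)$ count the moves of $v$. By the Extension Lemma,
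$a(v)x(v)-x(N^+(v))\le2a(v)-1$. So~\eqref{p3} bounds the total number of moves by
\[
\sum_v(2a(v)-1)\mu(v)=2|G|+2E-P=|G|+(k-2)P.\qedhere
\]
\end{proof}

\section{Reducibility}\label{red-sec}

From now on, lists have size $7$ unless we say otherwise. A \emph{budget} is a function $r:V(G)\to\mathbb{R}_{\ge0}$. Our aim is to
move each vertex $v$ at most $r(v)C$ times, for some large $C$. For disjoint sets $S$ and $O$, define
\[
\Psi_r(S\mid O):=\sum_{v\in S}\Big(r(v)\big(6-d_{S\cup O}(v)\big)-r(N(v)\cap O)\Big).
\]
We omit the subscript when $r$ is clear. Equivalently, $\Psi(S\mid O)$ is $6r(S)$ minus the sum of $r(u)+r(v)$ over all edges $uv$ inside $S$ or between
$S$ and $O$. So $\Psi$ is submodular in $S$ and nonincreasing in $O$. Also, for disjoint $S,S',O$,
\begin{equation}\label{chain}
\Psi(S\cup S'\mid O)=\Psi(S\mid O)+\Psi(S'\mid O\cup S).
\end{equation}
For $\eps>0$, a nonempty set $H$ is an \emph{$\eps$-block} if $\Psi(S\mid V(G)\setminus H)\ge\eps|S|$ for all $S\subseteq H$.
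We first show that small blocks are reducible, and then show how to find them.

\begin{lem}\label{block}
For all $\eps,K,b$ there is $C_0$ with the following property. Let $r\le K$, and let $H$ be an $\eps$-block with $|H|\le b$.
Then $H$ has a peeling order and at most $5b$ outside neighbors. If $C\ge C_0$, then every sequence for $G-H$ that moves each
neighbor $u$ of $H$ at most $r(u)C$ times extends to $H$ so that each $v\in H$ moves at most $(r(v)-\eps/7)C$ times.
\end{lem}

\begin{proof}
Let $O:=V(G)\setminus H$. For nonempty $S\subseteq H$ we have $\Psi(S\mid O)>0$, so some $v\in S$ has $d_{S\cup O}(v)\le5$.
This proves the first assertion and lets us use Lemma~\ref{price}.

Given a peeling order $\pi$ and a function $x$ on $O$, extend $x$ to a function $x_\pi$ on $V(G)$ by the equations
$a(v)x_\pi(v)=x_\pi(N^+(v))$ for $v\in H$. Each $x_\pi(v)$ is a linear form in the values of $x$ on the neighbors of $H$, with
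bounded nonnegative coefficients. If each $u\in O$ moves $x(u)$ times, then restoring $H$ according to $\pi$, without final moves,
moves each $v\in H$ at most $x_\pi(v)+O(1)$ times. Let $r_\pi$ be the function obtained in this way from the restriction of $r$ to $O$.

Fix $\lambda\ge0$, and take $\pi$ and $\mu$ from Lemma~\ref{price}. We evaluate $\sum\lambda r$ by~\eqref{p2} and
$\sum\lambda r_\pi$ by~\eqref{p3}. Since $\mu(v)\ge\lambda(v)/6$, we get
\[
\sum_{v\in H}\lambda(v)\big(r(v)-r_\pi(v)\big)=\int_0^\infty\Psi(S_t\mid O)\,dt\ge\eps\mu(H)\ge\frac{\eps}{6}\lambda(H).
\]
By the minimax theorem, there is a probability distribution on peeling orders such that $\mathbb{E}\,r_\pi(v)\le r(v)-\eps/6$ for all $v\in H$.

Cut the given sequence into $O(\sqrt C)$ consecutive slices, each with at most $\sqrt C$ moves of neighbors of $H$. Extend the slices
in turn, using an independent random order for each. For fixed $v$, the sum of the terms $x_\pi(v)$ over all slices has mean at most
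$(r(v)-\eps/6)C$ and variance $O(C^{3/2})$. By Chebyshev's inequality, for some outcome every $v\in H$ moves at most
$(r(v)-\eps/6)C+O(C^{3/4})$ times. Another $O(1)$ moves reach the target coloring.
\end{proof}

We use the following consequence of the planar separator theorem, due to Lipton and Tarjan~\cite{LT}. For every $\eta>0$ there is $b$ such
that every planar graph $G$ has a set of at most $\eta|G|$ vertices whose deletion leaves only components of order at most $b$.

\begin{lem}\label{find}
For all $\eps,K$ there is $b$ with the following property. If $G$ is planar, $r\le K$, and $X$ is a nonempty set with
$\Psi(X\mid V(G)\setminus X)\ge2\eps|X|$, then $X$ contains an $\eps$-block of size at most $b$.
\end{lem}

\begin{proof}
Let $\gamma(H):=\Psi(H\mid V(G)\setminus H)$. Choose $W\subseteq X$ with $|W|\le\eps|X|/(6K)$ so that the components of $G[X\setminus W]$ have
order at most $b$. Now $\gamma(X\setminus W)\ge\gamma(X)-6K|W|\ge\eps|X|$, and $\gamma$ is additive over these components. So some
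component contains a nonempty set $H$ with $\gamma(H)\ge\eps|H|$. Take $H$ minimal. For nonempty $S\subseteq H$, equation~\eqref{chain} gives
$\Psi(S\mid V(G)\setminus H)=\gamma(H)-\gamma(H\setminus S)\ge\eps|S|$.
\end{proof}

\begin{lem}[Budget Lemma]\label{budget}
For all $\eps,K$ there is $C_0$ with the following property. Let $G$ be planar, $r\le K$, $X\subseteq V(G)$, and $O:=V(G)\setminus X$. Suppose that
$\Psi(S\mid O)\ge\eps|S|$ for all $S\subseteq X$. If $C\ge C_0$, then every sequence for $G[O]$ that moves each $u$ at most $r(u)C$
times extends to $X$ so that each $v$ moves at most $r(v)C$ times.
\end{lem}

\begin{proof}
Find a block $H\subseteq X$ by Lemma~\ref{find}. Extend to $X\setminus H$ by induction, and then to $H$ by Lemma~\ref{block}.
\end{proof}

\subsection{Vertices of Small Degree}

We also need a cruder lemma, in which $H$ may be large but we lose a constant factor.

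\begin{lem}\label{sink}
Fix $D$. Let $H$ be a set of vertices with $d(v)\le6$ and $|L(v)|\ge d(v)+1$ for all $v\in H$. Suppose that each vertex of $H$ is
within distance $D$, in $G[H]$, of a vertex $w$ with $|L(w)|\ge d(w)+2$. Every sequence for $G-H$ that moves each neighbor of $H$ at most
$C$ times extends to $H$ so that each vertex of $H$ moves $O(C+1)$ times.
\end{lem}

\begin{proof}
Order $H$ by distance from the set of such vertices $w$, breaking ties by a proper $7$-coloring of $G[H]$. This is a peeling order, and it
consists of at most $7(D+1)$ independent sets. Restoring one of these sets raises our bound on the number of moves from $t$ to
at most $6t+1$.
\end{proof}

\section{Triangulations without Separating Triangles}\label{piece-sec}

A \emph{piece} is a plane triangulation $Q$ with at least five vertices and no separating triangle. Throughout this section, $Q$ is a piece,
$T$ is its outer triangle, and $X:=V(Q)\setminus T$. It is well known that $Q$ is $4$-connected. So $Q$ has minimum degree at least $4$, and
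$Q[X]$ is connected. Also, the neighbors of each vertex induce a cycle. Our goal is to show that $X$ can follow any sequence on $T$
while moving more slowly than $T$ does.

\begin{prop}\label{piece}
There are absolute constants $\delta>0$ and $C_1$ such that, for every piece and every $C\ge C_1$, each $C$-good sequence for $T$ extends to $X$ so that
each vertex of $X$ moves at most $(1-\delta)C$ times.
\end{prop}

\subsection{Counting}

All distances in this section are measured in $Q[X]$, and $B(v,D)$ is the ball of radius $D$ around $v$. Let $X^-$ and $X^+$ be the sets of vertices
in $X$ of degree at most $5$ and at least $7$, respectively. For $S\subseteq X$, let $\partial S$ be the set of vertices of $S$ with a neighbor in
$X\setminus S$, and define
\begin{gather*}
m(S):=3|S|-e(S)-e(S,T),\qquad h(S):=\sum_{v\in S}\max\{d_{S\cup T}(v)-6,0\},\\
f(S):=\sum_{v\in S}\big(6-d_{S\cup T}(v)\big)=2m(S)+e(S,T).
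\end{gather*}
A vertex $v$ is \emph{$D$-flat in $S$} if every vertex of $B(v,D)$ lies in $S$, has degree $6$, and has no neighbor in $T$. When $S=X$
we just say \emph{$D$-flat}.

\begin{lem}\label{count}
Fix $D$. The following hold for every nonempty $S\subseteq X$.
\begin{itemize}
\item[(a)] $|\partial S|\le4m(S)$ and $f(S)>0$. In particular, $X$ has a peeling order.
\item[(b)] For $A\subseteq S$, only $O(|A|+m(S)+h(S))$ vertices of $S$ are within distance $D$ of $A\cup X^+\cup(X\setminus S)$.
\item[(c)] Only $O(f(S)+|S\cap X^-|)$ vertices of $S$ are not $D$-flat in $S$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Euler's formula, we can complete the plane graph $Q[S\cup T]$ to a triangulation by adding $m(S)$ edges. Each face with no new edge
is bounded by a triangle of $Q$, so it is a face of $Q$. Thus each vertex of $\partial S$ lies on a face with a new edge. Each new edge accounts for
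at most four vertices. If $m(S)=0$, then $\partial S=\emptyset$, so $S=X$ and $e(S,T)>0$. Hence $f(S)>0$.

(b) From each such vertex, follow a shortest path to the given set, and stop at the first vertex $z$ in $A\cup X^+\cup\partial S$. The path so far lies in $S$, and its
vertices before $z$ have degree at most $6$. So each $z$ is reached from $O(1+d_S(z))$ vertices. Every vertex of $(S\cap X^+)\setminus\partial S$
contributes at least $1$ to $h(S)$. So there are at most $|A|+|\partial S|+h(S)$ choices for $z$, and the sum of $1+d_S(z)$ over them is
at most $7(|A|+|\partial S|+h(S))+h(S)$.

(c) Only vertices of $\partial S\cup X^-$ contribute positive terms to $f(S)$. As $f(S)>0$, we get $h(S)\le6(|\partial S|+|S\cap X^-|)$. Now apply (b),
with $A$ consisting of the vertices of $S$ that lie in $X^-$ or have a neighbor in $T$.
\end{proof}

\subsection{Keeping the Outer Triangle Fixed}

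Lemma~\ref{count} says nothing about large regions of $6$-vertices, and such a region can have a coloring in which none of its vertices can move.
We handle these regions by creating vertices with a spare color, each with the help of an earlier one. Bousquet, Feuilloley, Heinrich, and
Rabie~\cite{BFHR} spread unfrozen vertices in a similar way for $(\Delta+1)$-colorings.

For each $2$-flat vertex $w$, fix two nonadjacent neighbors of $w$, called its \emph{pins}. Also fix a color for each pin, from its list, so that these
colors include at most one color of $L(w)$. To do so, use a common color if the two lists meet; otherwise, one of the lists has a color outside
$L(w)$. A coloring \emph{pins $w$} if the pins have these colors. Any coloring can be altered within $B(w,2)$ so that it pins $w$: color the
pins first, and then color the rest of the ball greedily.

When $w$ is pinned, \emph{deleting its pins} means deleting them and also removing their colors from their neighbors' lists. Every remaining vertex $v$ that had degree $6$
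still has $|L(v)|\ge d(v)+1$, and now $|L(w)|\ge d(w)+2$, as required in Lemma~\ref{sink}. The neighbors of a pin form a $6$-cycle in $B(w,2)$ that avoids
the other pin. So a path through a pin can be rerouted around it with at most one extra edge.

\begin{lem}\label{fixed}
Any two $L$-colorings of $Q$ that agree on $T$ are joined by an $O(1)$-good sequence in which $T$ does not move.
\end{lem}

\begin{proof}
Choose a maximal set of $4$-flat vertices at pairwise distance at least $5$, and call them \emph{sites}. In this proof, pins are always pins of sites.
A \emph{cluster} is a component of the subgraph induced by the union of the balls $B(w,4)$ over all sites $w$. Cluster vertices have degree $6$,
and by maximality no vertex outside the clusters is $4$-flat. Call $U\subseteq X$ \emph{closed} if, whenever $U$ meets a cluster, it contains that cluster and all its neighbors.
Let $U_0$ be the set of vertices of $U$ in no cluster, and let $Q_U:=Q[U\cup T]$.

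Let $r:=0$ on $T$ and on the clusters, $r:=2$ on $X^-$, and $r:=1$ elsewhere. For a large absolute constant $C$, we prove the following by
induction on $|U|$. If $U$ is closed, then any two colorings $\a,\b$ of $Q_U$ that agree on $T$ are joined by a sequence that fixes $T$, moves each
$v\in U_0$ at most $r(v)C$ times, and moves each cluster vertex $O(C)$ times. The case $U=X$ is the lemma, and the case $U=\emptyset$ is trivial.

Let $U$ be nonempty. Its cluster vertices have degree $6$ in $Q_U$, so $U_0\ne\emptyset$ by Lemma~\ref{count}(a). By Lemma~\ref{count}(c), for an absolute
constant $\eps>0$,
\[
\Psi\big(U_0\mid V(Q_U)\setminus U_0\big)\ge f(U)+|U\cap X^-|\ge2\eps|U_0|.
\]
By Lemma~\ref{find}, $Q_U$ has an $\eps$-block $H\subseteq U_0$ of size $O(1)$. By Lemma~\ref{block}, $H$ has a peeling order and is adjacent to $O(1)$ clusters of $Q_U$.

\smallskip
\emph{Claim. If $R$ is one of these clusters, then from any coloring of $Q_U$ we can pin all sites of $R$ by an $O(1)$-good sequence that moves only $H\cup R$.}

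Choose a site $w$ of $R$ such that $B(w,4)$ contains a neighbor of $H$. That neighbor has degree at most $5$ in $Q_U-H$. So in $Q_U-H$ we can pin $w$
by applying Lemma~\ref{sink} to $B(w,4)$, with all other vertices fixed. We extend this sequence to $H$ by its peeling order.

Call two sites \emph{linked} if their balls of radius $4$ meet or are adjacent. This makes the sites of $R$ into a connected graph of bounded degree. Suppose that $w$ has been pinned and
$w'$ is linked to $w$ but has not yet been treated. By rerouting, $R$ has a path $P$ of length $O(1)$ from $w$ to $w'$ that avoids all pins. Delete the pins of $w$,
and pin $w'$ by applying Lemma~\ref{sink} to $P\cup B(w',2)$. This moves no pin of any other site. We continue until all sites of $R$ are pinned. Each vertex takes
part in $O(1)$ of these steps, so the claim holds.

\smallskip
Let $\mathcal R$ be the union of the clusters of $Q_U$ adjacent to $H$. By the claim, we transform $\a$ and $\b$ into colorings $\a'$ and $\b'$ that pin all sites of $\mathcal R$,
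using $O(1)$ moves per vertex of $H\cup\mathcal R$. The set $U':=U\setminus(H\cup\mathcal R)$ is closed, so induction gives a sequence between the restrictions of $\a'$ and
$\b'$ to $Q_{U'}$. In $Q_U-\mathcal R$, the set $H$ is still an $\eps$-block and has no neighbor in a cluster. So Lemma~\ref{block} extends the sequence to $H$, moving each
$v\in H$ at most $(r(v)-\eps/7)C$ times. For large $C$, this leaves room for the moves of $H$ made in the claim. Finally, delete the pins in $\mathcal R$ and extend to the rest of $\mathcal R$ by
Lemma~\ref{sink}. The neighbors of $\mathcal R$ move at most $2C$ times, so each vertex of $\mathcal R$ moves $O(C)$ times.
\end{proof}

We say that $Q$ \emph{attains} a function $r:X\to\mathbb{R}_{\ge0}$ \emph{at $C$} if every $C$-good sequence for $T$ extends to $X$ so that each $v\in X$ moves at most $r(v)C$ times.
Lemma~\ref{fixed} lets us switch between strategies, and so average them.

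\begin{lem}\label{mix}
For all $\ell,K,\eps,C_0$ there is $C_0'$ with the following property. Suppose that $Q$ attains each of $r_1,\ldots,r_\ell:X\to[0,K]$ at every $C\ge C_0$.
If $p_1,\ldots,p_\ell$ are nonnegative and sum to $1$, then $Q$ attains $\eps+\sum_ip_ir_i$ at every $C\ge C_0'$.
\end{lem}

\begin{proof}
Cut the sequence for $T$ into $O(\sqrt C)$ slices of at most $\sqrt C$ moves. Label the slices independently, using label $i$ with probability $p_i$. By Chebyshev's inequality,
for some labeling each vertex of $T$ moves at most $p_iC+O(C^{3/4})$ times in the slices labeled $i$, for every $i$.

String together the slices labeled $i$, joining each to the next by $O(1)$ extra moves of $T$. The result is $C_i$-good for some $C_i=p_iC+O(C^{3/4})$ with $C_i\ge C_0$.
Extend it to $X$, between arbitrary suitable colorings, so that each $v$ moves at most $r_i(v)C_i$ times. This gives an extension of each slice. Now put these extensions in their original order. Use
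Lemma~\ref{fixed} to join each to the next, and to reach the prescribed colorings at the two ends. This costs $O(\sqrt C)$ further moves per vertex.
\end{proof}

\subsection{Moving the Outer Triangle}

The constant budget $1$ has $\Psi(S\mid T)=2m(S)$, which is $0$ when $S=X$. So we have no room to lower it without a new saving. We get this saving from
hand-overs next to $T$.

List the edges between $T$ and $X$ in their cyclic order around $T$. There are at least six of them, and consecutive ones have ends in $X$ that are equal or adjacent.
A vertex of $X$ that is adjacent to two vertices of $T$ forms a face with them. So exactly three vertices of $X$ have two neighbors in $T$, and none has three.

A \emph{relay} is a pair $(x,w)$ of adjacent vertices in $X$ such that $x$ has exactly one neighbor in $T$, this neighbor is adjacent to $w$, and $B(x,3)\cap X^+=\emptyset$.
Its \emph{zone} is $B(x,3)\setminus\{x,w\}$. We note two facts.
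\begin{itemize}
\item At least six edges join $B(x,3)$ to $T$. This follows from the cyclic order above.
\item The zone is connected. Indeed, the neighbors of $x$ in $X\setminus\{w\}$ form a path, as do the neighbors of $w$ in $X\setminus\{x\}$. These two paths share the third vertex of
the face on $xw$ that avoids $T$. Every vertex of the zone reaches one of the paths within the zone.
\end{itemize}
Fix a family of relays, possibly empty, whose balls $B(x,3)$ are disjoint. Let $Y$ be the set of their vertices, and let $Z$ be the union of their zones. A budget $r$ is
\emph{feasible} for this family if
\begin{itemize}
\item $r=1$ on $T$;
\item each relay $(x,w)$ has $r(x)=1/5$ and $r(w)=j/(5-j)$, where $j:=d_T(w)\in\{1,2\}$; and
\item $\Psi_r(S\mid T\cup Y)\ge0$ for all $S\subseteq X\setminus Y$.
\end{itemize}

\begin{lem}\label{feasible}
(a) Some feasible budget is bounded by an absolute constant.
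(b) For all $K,\eps$ there is $C_0$ such that, if $r\le K$ is feasible, then $Q$ attains $r+\eps$ at every $C\ge C_0$.
\end{lem}

\begin{proof}
Let $r^*:=1+11\cdot\one_Z+\one_{X^-}$. For $S\subseteq X\setminus Y$, let
\[
\Phi(S):=\sum_{v\in S}r^*(v)\big(6-d_{S\cup T\cup Y}(v)\big).
\]
Suppose that $q$ zones are contained in $S$, and $p$ other zones meet $S$. Form $S'$ from $S$ by adding the $q$ relays whose zones lie in $S$. Then
$f(S')\ge e(S',T)\ge6q$. Each added vertex has all of its neighbors in $S'\cup T$, so it contributes at most $2$ to $f(S')$. At most $10p$ edges join $S$ to $Y\setminus S'$. Hence
\[
\sum_{v\in S}\big(6-d_{S\cup T\cup Y}(v)\big)\ge f(S')-4q-10p\ge f(S')/3-10p.
\]
In this sum, the terms for $Z$ are nonnegative and those for $X^-$ are positive. Since zones are connected, each of the $p$ partly covered zones has a positive term. So
\begin{equation}\label{phi}
\Phi(S)\ge f(S')/3+p+|S\cap X^-|.
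\end{equation}

(a) By~\eqref{phi}, $e(S,T\cup Y)\le f(S')+10(p+q)=O(\Phi(S))$. So we can take a large constant multiple of $r^*$ on $X\setminus Y$.

(b) Fix a small $\eps'\in(0,1)$ and a large integer $\ell$, and let $D:=5\ell+2$. Choose a maximal set of $D$-flat vertices at pairwise distance more than $2D$, and call them \emph{centers}.
From each center, follow a shortest path to a vertex with a neighbor in $T$. This path has length more than $D$. For $1\le i\le\ell$, call its vertex at distance $5i$ an \emph{$i$-site}. All sites are $2$-flat,
and their balls of radius $2$ are pairwise disjoint and avoid $Y$. Let $R_i$ be the union of these balls over the $i$-sites.

Fix $i$, and let $S\subseteq X\setminus(Y\cup R_i)$. Every $D$-flat vertex is within distance $3D$ of an $i$-site, so no vertex of $S$ is $3D$-flat in $S'$. By Lemma~\ref{count}(c) and~\eqref{phi}, we have
$\Phi(S)\ge c|S|$ for some $c>0$ that depends only on $\ell$. Form $r'$ from $r$ by adding $\eps'r^*$ on $X\setminus Y$. Then $\Psi_{r'}(S\mid T\cup Y)\ge\eps'c|S|$.

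Now take a $C$-good sequence for $T$. By Lemma~\ref{fixed}, at a cost of $O(1)$ moves per vertex we may assume that the initial and target colorings pin all $i$-sites. For each relay $(x,w)$, we first restore $x$,
which moves at most $C/5+O(1)$ times. Each forced move of $x$, with the move of $T$ that forces it, is a hand-over for $w$. So when we restore $w$, it moves at most $jC/(5-j)+O(1)$ times.
Next we extend to $X\setminus(Y\cup R_i)$ by the Budget Lemma, applied in $Q-R_i$ with budget $r'$ and with $C+O(1)$ in place of $C$. Finally, we delete the pins of the $i$-sites and extend to $R_i$ by Lemma~\ref{sink}.

Since $r^*\le13$, this shows that $Q$ attains $r+14\eps'+K'\one_{R_i}$ at all large $C$, where $K'$ depends only on $K$. The sets $R_i$ are disjoint. So Lemma~\ref{mix}, with all $p_i=1/\ell$, shows that $Q$ attains
$r+15\eps'+K'/\ell$ at all large $C$. Take $\eps'\le\eps/16$ and $\ell\ge K'/\eps'$.
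\end{proof}

The values prescribed on a relay give
\begin{equation}\label{gain}
\Psi(\{x,w\}\mid T)=\tfrac15\cdot4+\tfrac{j}{5-j}(5-j)-(1+j)=-\tfrac15.
\end{equation}
The negative sign reflects the saving from hand-overs. We next show that the rest of the budget need not waste this saving.

\begin{lem}\label{tight}
There is a feasible budget $r$, bounded by an absolute constant, such that all $S\subseteq X$ satisfy
$\Psi_r(S\mid T)\le-|S\cap Y|/10+O(m(S))$.
\end{lem}

\begin{proof}
Among the feasible budgets that obey the bound in Lemma~\ref{feasible}(a), choose $r$ to minimize $r(X)$. Let $X':=X\setminus Y$ and $\psi(S):=\Psi(S\mid T\cup Y)$.
Call $S\subseteq X'$ \emph{tight} if $\psi(S)=0$. Each $v\in X'$ with $r(v)>0$ lies in a tight set, since otherwise we could decrease $r(v)$. As $\psi$ is nonnegative and submodular, unions of tight sets are tight.
Adding vertices of budget $0$ cannot increase $\psi$. So $X'$ is tight.

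Fix $S\subseteq X$. Let $S_0:=S\setminus Y$ and $A:=S_0\cap\partial S$. No edge joins $S_0\setminus A$ to $X'\setminus S_0$, so
\[
\psi(S_0)+\psi\big((X'\setminus S_0)\cup A\big)=\psi(X')+\psi(A).
\]
Hence $\psi(S_0)\le\psi(A)\le6r(A)=O(|\partial S|)$. Each edge from $S_0$ to $Y\setminus S$ has an end in $\partial S$, and each vertex of $S_0$ has at most two neighbors in $Y$.
So also $\Psi(S_0\mid T\cup(S\cap Y))\le O(|\partial S|)$.

A relay with exactly one vertex in $S$ has that vertex in $\partial S$. So~\eqref{gain} gives $\Psi(S\cap Y\mid T)\le-|S\cap Y|/10+O(|\partial S|)$. Now add the two bounds using~\eqref{chain}, and apply Lemma~\ref{count}(a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{piece}]
\textbf{Case 1: $Q$ is the octahedron.}
Let $T=\{u_1,u_2,u_3\}$ and $X=\{v_1,v_2,v_3\}$, with $v_i$ opposite $u_i$. We restore $v_1,v_2,v_3$ in this order, and we omit additive constants. Say that $n_2$ moves of $v_1$ are forced by $u_2$, and $n_3$ by $u_3$.
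Then $n_2+n_3\le C/2$. The moves forced by $u_3$ give hand-overs for $v_2$, so $v_2$ moves at most $(2C+n_2)/3\le5C/6$ times. The moves forced by $u_2$ give hand-overs for $v_3$, since no move of $v_2$ is inserted
immediately before a move of its non-neighbor $u_2$. So $v_3$ moves at most $\frac12(2C+n_3+(2C+n_2)/3)\le19C/12$ times. The average of $1/2$, $5/6$, and $19/12$ is $35/36$. So we are done by applying Lemma~\ref{mix} to the three cyclic shifts of this order.

\smallskip
\textbf{Case 2: $Q$ is not the octahedron.}
Some vertex of $X$ has exactly one neighbor in $T$. For otherwise, only six edges join $T$ to $X$, their three ends in $X$ form a triangle, and this triangle bounds a face; so $Q$ is the octahedron.
By the cyclic order, every vertex of $X$ with a neighbor in $T$ is within distance $6$ of a vertex $x$ with exactly one neighbor in $T$. Either $B(x,3)$ meets $X^+$, or $x$ is the first vertex of some relay.

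Take our family of relays to be maximal. Then every vertex of $X$ with a neighbor in $T$ is within distance $12$ of $X^+\cup Y$. By Lemma~\ref{count}(b), all $S\subseteq X$ satisfy
\begin{equation}\label{cover}
e(S,T)=O\big(|S\cap Y|+h(S)+m(S)\big).
\end{equation}
Let $r_1$ be the budget from Lemma~\ref{tight}. For small $\eta,\theta\in(0,1)$, define $r_0:=1$ on $T$, and define $r_0$ on $X$ by
\[
(1-\theta)r_0+\theta r_1=1-\theta\eta-\theta\one_{X^+}.
\]
For every $S\subseteq X$, we have
\begin{align*}
(1-\theta)\Psi_{r_0}(S\mid T)&=2m(S)-\theta\Psi_{r_1}(S\mid T)-\theta\eta f(S)+\theta\sum_{v\in S\cap X^+}\big(d_{S\cup T}(v)-6\big)\\
&\ge2m(S)+\theta\Big(\tfrac1{10}|S\cap Y|+h(S)-\eta\,e(S,T)-O(m(S))\Big).
\end{align*}
Here we used that the last sum in the first line is at least $h(S)-6|\partial S|$. By~\eqref{cover}, we can choose first $\eta$ and then $\theta$, as absolute constants, so that the right side is always nonnegative and $0\le r_0\le2$.
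Then $r_0$ is feasible for the empty family of relays. By Lemma~\ref{feasible}(b), $Q$ attains $r_0+\theta\eta/4$ and $r_1+\theta\eta/4$ at all large $C$. By Lemma~\ref{mix}, it attains $1-\theta\eta/2$ at all large $C$.
\end{proof}

\section{Separating Triangles}\label{sep-sec}

We now prove the Main Theorem. Every planar graph is an induced subgraph of a plane triangulation, and we can give each added vertex seven colors used nowhere else. So we assume that $G$ is a triangulation.

We build the recoloring sequence from the outside in, starting with $O(1)$ moves on the outer triangle. Suppose that a triangle $T$ has been restored, that there are vertices inside it, and that none of these has been restored.
Form $Q_T$ from the part of $G$ on and inside $T$ by deleting the vertices inside every other triangle of that part. Then $Q_T$ is either a piece or $K_4$. If it is a piece, we restore its inner vertices by
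Proposition~\ref{piece}, with $C$ as small as allowed. If it is $K_4$, we restore its inner vertex $v$ by the greedy rule of the Extension Lemma, treating every move as a separate step. In this case we call $v$ \emph{simple},
and we call the vertices of $P(v):=T$ its \emph{parents}. We then continue in the inner faces of $Q_T$.

Let $M$ be the largest number of moves of any vertex. We suppose that $M$ exceeds a large absolute constant and derive a contradiction. The plan is to show that a vertex with nearly $M$ moves imposes a periodic pattern on its parents.
This follows the approach of Bartier, Bousquet, and Heinrich~\cite{BBH} for treewidth $2$, and of Wang and Lu~\cite{WL} for chordal graphs.

Call a vertex \emph{heavy} if it moves at least $M-O(1)$ times. We use this notion only for a vertex with $M$ moves and a bounded number of generations of its ancestors, so all constants below are absolute.
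Heavy vertices are simple, since every other vertex moves at most $(1-\delta)M$ times. If the parents of a simple vertex make $s$ moves in total, then it makes at most $\lceil s/3\rceil+1$.
So the parents of a heavy vertex are heavy.

Let $y$ be heavy. Then $P(y)$ is an inner face of some $Q_T$, and it contains an inner vertex $x$ of $Q_T$. Since $x$ is simple, $Q_T=K_4$. So we can write
\[
P(x)=\{p,q,q'\}\qquad\text{and}\qquad P(y)=\{x,q,q'\}.
\]
We call $x$ the \emph{main parent} of $y$, and $q,q'$ its \emph{side parents}.

For a heavy vertex $v$, number the moves of $P(v)$ in order. If $i<i'$ are consecutive moves that force $v$, then $i'\ge i+3$. We call $\{i,\ldots,i'-1\}$ a \emph{gap} of $v$, and say it is \emph{tight} if $i'=i+3$.
There are at least $M-O(1)$ gaps and at most $3M$ moves of $P(v)$. So all but $O(1)$ of these moves lie in tight gaps. At least four colors of $L(v)$ are absent from $P(v)$ at any time, so the greedy rule implies the following.
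\begin{itemize}
\item[($*$)] If a tight gap of $v$ starts at move $i$, then the three colors on $P(v)$ before move $i$, together with the colors taken in moves $i,\ldots,i+3$, are the seven distinct colors of $L(v)$.
\end{itemize}

\begin{lem}\label{rotate}
Let $y$ be heavy, with $x,p,q,q'$ as above. We can mark $O(1)$ moves so that the following holds on each time interval with no marked move, once we shorten it by $O(1)$ moves of $P(x)$ at each end.
There is a set $\Gamma\subseteq L(x)$ of three colors such that:
\begin{itemize}
\item[(i)] both $x$ and $y$ cycle through the colors of $\Gamma$, each moving once for every three moves of its parents; and
\item[(ii)] $q$ and $q'$ use only the four colors of $L(x)\setminus\Gamma$, and all four appear on them between any two consecutive moves of $x$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that a move of $x$ is forced by $q$ or $q'$. Then the next move of $P(y)$ takes the color that $x$ gave up. By ($*$), this move of $x$ is not in a tight gap of $y$.
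So all but $O(1)$ moves of $x$ are forced by $p$. Since $x$ is heavy and $p$ moves at most $M$ times, all but $O(1)$ moves of $p$ force $x$. Mark the exceptions of both kinds and the final move of $y$.
Also mark the moves of $P(x)$ outside the tight gaps of $x$, and the moves of $P(y)$ outside the tight gaps of $y$.

Consider an interval with no marked move, and stay away from its ends. We can number the moves of $P(x)$ so that the moves of $p$ are exactly those numbered by multiples of $3$. Let $c_j$ be the color taken in move $j$.
For $j\equiv0\pmod3$, vertex $x$ changes from $c_j$ to $c_{j+3}$ just before move $j$. So we can number the moves of $P(y)$ in the same way, with this move of $x$ in place of move $j$.
The moves that force $y$ form a residue class $\rho\in\{0,1,2\}$ modulo $3$.

Shift the numbering so that $0$ is any given multiple of $3$. Let $b,b'$ be the colors of $q,q'$ before move $0$. By ($*$) for $x$ at move $0$,
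\begin{equation}\label{window}
L(x)=\{c_{-3},b,b',c_0,c_1,c_2,c_3\}.
\end{equation}
By ($*$) for $x$ at move $3$, also $c_4,c_5,c_6\in L(x)\setminus\{c_0\}$. If $\rho\in\{1,2\}$, then the seven distinct colors given by ($*$) for $y$ at move $\rho$ all occur among $b,b',c_1,\ldots,c_6$.
This is impossible, since these lie in the six-element set $L(x)\setminus\{c_0\}$.

So $\rho=0$. Now ($*$) for $y$ says that $c_0,b,b',c_3,c_1,c_2,c_6$ are distinct. As $c_6\in L(x)$, equation~\eqref{window} gives $c_6=c_{-3}$. Thus the colors $c_j$ with $j\equiv0\pmod3$ cycle through a set $\Gamma$ of size $3$.
Just before move $j$, vertex $x$ takes $c_{j+3}$ and $y$ takes $c_{j+6}$. This proves (i), and (ii) follows from~\eqref{window}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $y$ be a vertex that moves $M$ times. Let $q,q'$ be its side parents, with $q$ restored after $q'$. Both are heavy, and $q'$ is a parent of $q$ because they are adjacent.
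Apply Lemma~\ref{rotate} to $y$ and also to $q$. Only $O(1)$ moves are marked, so some interval with no marked move contains $\Omega(M)$ moves of $q'$. Shortening this interval as in the lemma loses only $O(1)$ of them.
Indeed, in each application $q'$ is either a parent of the main parent, or is the main parent itself, whose moves are forced by its own parents.
By (i), both $q$ and the main parent of $y$ move many times in the shortened interval.

By (ii) for $y$, exactly four colors appear on $q$ and $q'$ during this interval. If $q'$ is the main parent of $q$, then by (i) for $q$ only three colors appear on them.
If $q'$ is a side parent of $q$, then by (i) and (ii) for $q$, three colors appear on $q$ and at least two other colors appear on $q'$, for a total of at least five.
Both cases are impossible. So $M$ is bounded by an absolute constant.
\end{proof}

\end{document}
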